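\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Size of R-Minor Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An {\sl R-minor valuated matroid} assigns to each $d$-element subset $X$ of an
$n$-element set the largest weight of a matching from $X\cup W$ onto a basis of
a given matroid. Here $W$ is a fixed set of auxiliary vertices. Husi\'c, Loho,
Smith, and V\'egh, who introduced these functions, left open whether $W$ can
always be taken to have size polynomial in $n$. We show that it cannot. For an
absolute constant $c>0$, and for all sufficiently large $d$ and $n-d$, some
R-minor valuated matroid requires $|W|\ge\binom nd^{c}$, even if we only need
to approximate it to within a prescribed factor. We also show that a matroid
based valuation on $n$ goods can require $2^{\Omega(n)}$ endowed goods. These
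constructions are probabilistic. An explicit one, using only a binary and a
ternary matroid, gives the lower bound $n^{\Omega(\log n/\log\log n)}$.
\end{abstract}

\section{Introduction}

Suppose that $V$ is a set of $n$ elements and that $1\le d\le n$. Let $W$ be a
finite set disjoint from $V$, let $M$ be a matroid of rank $d+|W|$ on a finite
set $U$, and let $G$ be a bipartite graph with left side $V\cup W$, right side
$U$, and real edge weights. For a $d$-element set $X\subseteq V$, an
{\sl $X$-matching} is a matching of $G$ whose left endpoints are exactly
$X\cup W$ and whose right endpoints form a basis of $M$. Define
\begin{equation}\label{eq:def}
f(X)=\max\{\mbox{weight of }\mu : \mu\mbox{ is an $X$-matching}\},
\end{equation}
with $f(X)=-\infty$ if there is no $X$-matching. If $f$ has at least one finite
value, it is called an {\sl R-minor valuated matroid} of rank $d$ \cite{HLSV}.
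We call the weighted graph and the matroid a {\sl representation} of $f$, and
$W$ its {\sl contracted set}. The {\sl size} of $f$ is the least $|W|$ in any
of its representations. The matroid $M$ may be arbitrarily large and
complicated at no charge. Our problem is to decide whether the size is always
bounded by a polynomial in $n$.

For one source of the problem, think of a bidder who must report her value for
every bundle of $n$ goods. She has several divisions, each of which can use an
independent set of goods in some matroid, and she shares out a bundle among
them as profitably as she can. She may also own some goods already. These
{\sl endowed} goods play the part of $W$, and the resulting functions are the
{\sl matroid based valuations} of Ostrovsky and Paes Leme \cite{OPL}. If this
is to serve as a bidding language, we would like her to be able to replace her
actual holdings by a small fictitious endowment that gives the same values.

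A second source is the search for a construction of all valuated matroids.
Frank asked whether they all arise from (\ref{eq:def}) with $W$ empty
(see \cite{HLSV}). Garg, Husi\'c, and V\'egh \cite{GHV} and Tran \cite{Tran}
showed that auxiliary goods cannot be dispensed with in the corresponding
questions about valuations. Husi\'c, Loho, Smith, and V\'egh \cite{HLSV} then
found valuated matroids that do not arise with any $W$. They observe that when
$W$ is empty it is enough to count independent values, but that the count does
not seem to extend, since $W$ may be large. A polynomial bound on the size would
repair it. There is some precedent for such a bound: for gammoids, where $M$ is
free and there are no weights, one follows from the work of Kratsch and
Wahlstr\"om \cite{KW}. We know of no earlier superpolynomial lower bound on the
size.

In Section~\ref{sect:arbitrary} we prove that the size can be a fixed positive
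power of $\binom nd$, the length of a complete table of $f$. This is
$2^{\Omega(n)}$ when $d=\lfloor n/2\rfloor$, and $n^{\Omega(d)}$ when $d$ is a
large constant. We obtain an exponential bound for the bidder's endowment as
well. Section~\ref{sect:linear} shows that exotic matroids are not needed for a
superpolynomial bound: the direct sum of a binary and a ternary matroid is
enough. We prove no general upper bound on the size, and we leave open whether
it is polynomial when $M$ is representable over a single field.

We write $X+x$ and $X-x$ for the addition and removal of one element, and take
logarithms to base~2. We will need one known fact about (\ref{eq:def}): the
function $f$ satisfies the exchange axiom of Dress and Wenzel \cite{DW}
(see \cite{HLSV} and \cite[Theorem~9.27]{Murota}). That is, if $f(X)$ and $f(Y)$
are finite and $x\in X\setminus Y$, there is a $y\in Y\setminus X$ with
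\begin{equation}\label{eq:exchange}
f(X)+f(Y)\le f(X-x+y)+f(Y+x-y).
\end{equation}

\section{Arbitrary matroids}\label{sect:arbitrary}

We first show that a function of small size cannot take values of many
different magnitudes. This extends the count in \cite{HLSV} to nonempty $W$.
Since $U$ is unrestricted, we must begin by discarding edges.

\begin{lemma}\label{lem:prune}
From any representation of a function $f$ of rank $d$ we can delete edges,
without changing $f$, so that every left vertex has degree at most $d+1$.
\end{lemma}

\begin{proof}
We treat the left vertices one at a time. Let $a$ be one of them and let $S$ be
its set of edges. Split $a$ into $|S|$ vertices, each incident to one of these
edges, and identify the new vertices with $S$. If $a\in W$, the new graph
defines by (\ref{eq:def}) a function $g$ of rank $d+1$ on $V\cup S$, with
contracted set $W-a$. If $a\in V$, it defines a function $g$ of rank $d$ on
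$(V-a)\cup S$, with contracted set $W$. Whenever $a\in X\cup W$ we have
\begin{equation}\label{eq:split}
f(X)=\max_{s\in S}g(Z+s),\qquad\mbox{where }Z=X\setminus\{a\}.
\end{equation}
The other values of $f$ do not involve $S$.

If $g$ has no finite value, delete all of $S$. Otherwise choose $B$ with $g(B)$
finite so as to maximize $|B\cap S|$, and subject to this so as to maximize
$g(B)$. Suppose that $s\in S\setminus B$ and that $g(Z+s)$ is finite. By
(\ref{eq:exchange}) there is a $y\in B\setminus Z$ with
\[
g(Z+s)+g(B)\le g(Z+y)+g(B+s-y).
\]
Both terms on the right are finite. The first condition on $B$ forces $y\in S$,
and the second then gives $g(B+s-y)\le g(B)$. Hence $g(Z+y)\ge g(Z+s)$. So the
maximum in (\ref{eq:split}) may be restricted to $B\cap S$, which has at most
$d+1$ elements, and we can delete the other edges of $S$.
\end{proof}

Define
\[
\Phi(n,N)=\frac{N}{(n+1)\log(N+1)}-n.
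\]

\begin{lemma}\label{lem:scales}
Let $g$ be an R-minor valuated matroid on $n$ elements. Suppose that there are
sets $X_1,\ldots,X_N$ with $g(X_1)>0$ and $g(X_{\alpha+1})\ge2g(X_\alpha)$ for
$1\le\alpha<N$. Then $g$ has size at least $\Phi(n,N)$.
\end{lemma}

\begin{proof}
Take any representation of $g$. By Lemma~\ref{lem:prune} we may assume that it
has $p\le(n+1)(n+|W|)$ edges. Let $u_\alpha\in\{0,1\}^p$ be the incidence vector
of an optimal $X_\alpha$-matching. For $T\subseteq\{1,\ldots,N\}$, the vector
$\sum_{\alpha\in T}u_\alpha$ lies in $\{0,\ldots,N\}^p$, and its inner product
with the weight vector is $\sum_{\alpha\in T}g(X_\alpha)$. These $2^N$ numbers
are distinct, because each $g(X_\alpha)$ exceeds the sum of the earlier ones.
Thus $2^N\le(N+1)^p$, which gives $|W|\ge\Phi(n,N)$.
\end{proof}

Next we describe a structure that lets us assign $N$ values of an R-minor
valuated matroid independently. Let $V_1$, $V_2$, and $E=\{1,\ldots,N\}$ be
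disjoint. For $i=1,2$ let $M_i$ be a matroid of rank $r_i$ on $V_i\cup E$. Call
$(M_1,M_2)$ an {\sl isolating pair} if for each $\alpha\in E$ there are sets
$A_{1,\alpha}\subseteq V_1$ and $A_{2,\alpha}\subseteq V_2$ such that, for all
$\beta\in E$,
\begin{equation}\label{eq:isolate}
A_{i,\alpha}+\beta\mbox{ is a basis of $M_i$ for both $i=1$ and $i=2$}
\iff \beta=\alpha.
\end{equation}
In particular $|A_{i,\alpha}|=r_i-1$. The {\sl parameters} of the pair are
$(n,d,N)$, where
\[
n=|V_1|+|V_2|,\qquad d=r_1+|V_2|-r_2.
\]
Adding a loop to $V_1$ increases $n$ by one and leaves $d$ alone, while adding
a loop to $V_2$ increases both by one. Interchanging the two matroids replaces
$d$ by $n-d$. None of these changes affects (\ref{eq:isolate}).

Say that $g$ {\sl approximates $f$ within a factor $K$} if
$f(X)/K\le g(X)\le Kf(X)$ whenever $f(X)>0$.

\begin{lemma}\label{lem:pair}
Let $(M_1,M_2)$ be an isolating pair with parameters $(n,d,N)$, where $d\ge1$,
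and let $K$ be a positive integer. There is an R-minor valuated matroid $f$ of
rank $d$ on $n$ elements such that every R-minor valuated matroid approximating
$f$ within a factor $K$ has size at least $\Phi(n,N)$. It has a representation
with nonnegative integer weights, with $|W|=N$, and with $M=M_1\oplus M_2^*$,
where $M_2^*$ is the dual of $M_2$.
\end{lemma}

\begin{proof}
Let $V=V_1\cup V_2$ and $W=E$. The ground set $U$ of $M_1\oplus M_2^*$ contains
one copy of $V$ and two copies of $E$, and its rank is
$r_1+(|V_2|+N-r_2)=d+N$, as required. Join each element of $V$ to its copy by an
edge of weight~0. Join each $\beta\in W$ to its copy in $M_2^*$ with weight~0,
and to its copy in $M_1$ with weight
\[
\theta_\beta=(2K^2)^\beta.
\]

Consider the $d$-element set
\[
X_\alpha=A_{1,\alpha}\cup(V_2\setminus A_{2,\alpha}).
\]
A matching with left endpoints $X_\alpha\cup W$ is specified by the set
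$I\subseteq E$ that it sends to $M_1$. It is an $X_\alpha$-matching exactly when
$A_{1,\alpha}\cup I$ is a basis of $M_1$ and
$(V_2\setminus A_{2,\alpha})\cup(E\setminus I)$ is a basis of $M_2^*$. The latter
says that $A_{2,\alpha}\cup I$ is a basis of $M_2$. Thus $|I|=1$, and by
(\ref{eq:isolate}) there is exactly one $X_\alpha$-matching, given by
$I=\{\alpha\}$. Hence $f(X_\alpha)=\theta_\alpha$.

If $g$ approximates $f$ within a factor $K$, then every $g(X_\alpha)$ is
positive and
\[
g(X_{\alpha+1})\ge\theta_{\alpha+1}/K=2K\theta_\alpha\ge2g(X_\alpha),
\]
so Lemma~\ref{lem:scales} applies.
\end{proof}

\subsection{The size can be exponential}

We now need isolating pairs in which $N$ is exponential. For every
$\beta\ne\alpha$, one of the two matroids must place $\beta$ in the span of its
set $A_{i,\alpha}$. We will let a random coloring decide which one. The
following lemma supplies matroids with these large prescribed spans. It is
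modeled on the construction of Balcan and Harvey \cite{BH}, who constrain unions
of a bounded number of given sets. We constrain intersections instead.

Given subsets $H_1,\ldots,H_N$ of a set $S$, write
$H_J=\bigcap_{\alpha\in J}H_\alpha$, with $H_\emptyset=S$.

\begin{lemma}\label{lem:matroid}
Let $r\ge t\ge2$ be integers, and suppose that $|H_J|\le r-2t+2$ whenever
$|J|=t$. Then the sets $I\subseteq S$ satisfying
\begin{equation}\label{eq:indep}
|I\cap H_J|\le r-|J|\qquad\mbox{for all $J$ with }|J|<t
\end{equation}
are the independent sets of a matroid.
\end{lemma}

\begin{proof}
The family contains the empty set and is closed under taking subsets. Let $I$
and $I'$ be members with $|I|<|I'|$, and put $\varphi(J)=|I\cap H_J|+|J|$. We have
$\varphi(J)\le r$ whenever $|J|\le2t-2$: this is (\ref{eq:indep}) if $|J|<t$, and
follows from the hypothesis otherwise. Since $H_J\cap H_{J'}=H_{J\cup J'}$ and
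$H_J\cup H_{J'}\subseteq H_{J\cap J'}$, we also have
\[
\varphi(J)+\varphi(J')\le\varphi(J\cup J')+\varphi(J\cap J').
\]
Call $J$ {\sl tight} if $|J|<t$ and $\varphi(J)=r$. By these two facts, the
intersection of two tight sets is tight.

Suppose that no element of $I'\setminus I$ can be added to $I$. Then each
$e\in I'\setminus I$ lies in $H_{J_e}$ for some tight $J_e$. The intersection $J$
of all the $J_e$ is tight, and $I'\setminus I\subseteq H_J$. Therefore
$I'\setminus H_J\subseteq I\setminus H_J$, and so
\[
|I'\cap H_J|>|I\cap H_J|=r-|J|.
\]
This contradicts (\ref{eq:indep}) for $I'$.
\end{proof}

\begin{lemma}\label{lem:random}
For all integers $\ell\ge1$ and $z\ge2$ there is an isolating pair with
parameters $(96\ell z^3,\,24\ell,\,z^\ell)$.
\end{lemma}

\begin{proof}
Set
\[
N=z^\ell,\quad k=12\ell,\quad q=4z^3,\quad s=z^2,\quad
t_1=2\ell+1,\quad t_2=2\ell(s-1)+1.
\]

First we color the ordered pairs in $E\times E$ with colors 1 and 2, in such a
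way that for neither $i$ is there a block $J\times J'$ of color $i$ with
$|J|=|J'|=t_i$. As in Erd\H os's bound for Ramsey numbers \cite{Erdos}, we color
independently at random, using color~1 with probability $1/z$. The expected
number of forbidden blocks of color~1 is at most
\[
\bigl(N^2z^{-t_1}\bigr)^{t_1}=z^{-t_1}\le\tfrac18.
\]
Since $ze^{1/z-z}<\frac12$ for $z\ge2$, the expected number of color~2 is at most
\[
\bigl(N^2e^{-t_2/z}\bigr)^{t_2}\le\bigl(ze^{1/z-z}\bigr)^{2\ell t_2}\le\tfrac14.
\]
So a suitable coloring exists.

Second, we choose $k$-element subsets $C_1,\ldots,C_N$ of
$\Omega=\{1,\ldots,k\}\times\{1,\ldots,q\}$ such that
\begin{equation}\label{eq:expand}
\Bigl|\bigcup_{\alpha\in J}C_\alpha\Bigr|\ge k+(|J|-1)\frac k2
\qquad\mbox{whenever }1\le|J|\le s.
\end{equation}
This is the usual random construction of an expander. Let the $C_\alpha$ be the
graphs of independent, uniformly random functions from $\{1,\ldots,k\}$ to
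$\{1,\ldots,q\}$. Fix $J$ of size $j$, where $2\le j\le s$, and reveal its sets in
turn, one point at a time. Each of the $(j-1)k$ points after the first set
repeats an earlier point with conditional probability at most $s/q$. For
(\ref{eq:expand}) to fail, more than half of them must be repeats. This has
probability at most
\[
2^{(j-1)k}(s/q)^{(j-1)k/2}=z^{-6\ell(j-1)}.
\]
There are at most $N^j\le z^{2\ell(j-1)}$ choices of $J$. Since
$\sum_{j\ge2}z^{-4\ell(j-1)}<1$, we can achieve (\ref{eq:expand}).

Now let $V_1$ and $V_2$ be disjoint copies of $\Omega$. Let $A_{1,\alpha}$ be the
copy of $C_\alpha$ in $V_1$, and $A_{2,\alpha}$ the copy of
$\Omega\setminus C_\alpha$ in $V_2$. These sets have sizes $m_1=k$ and
$m_2=kq-k$. We claim that for $i=1,2$,
\begin{equation}\label{eq:meet}
\Bigl|\bigcap_{\alpha\in J}A_{i,\alpha}\Bigr|\le m_i-3(|J|-1)
\qquad\mbox{whenever }1\le|J|\le t_i.
\end{equation}
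This is trivial if $|J|=1$. For $i=1$ it holds because, by (\ref{eq:expand}), two
of the $C_\alpha$ share at most $k/2=m_1-3(t_1-1)$ points. For $i=2$ it says that
the union in (\ref{eq:expand}) has at least $k+3(|J|-1)$ points. If $|J|\le s$,
this follows from $k/2\ge3$. If $s<|J|\le t_2$, any $s$ of the sets already cover
at least $k+6\ell(s-1)=k+3(t_2-1)$ points.

To define $M_i$, take $S=V_i\cup E$, $r=m_i+1$, $t=t_i$, and
\[
H_\alpha=A_{i,\alpha}\cup
\{\beta\in E:\beta\ne\alpha\mbox{ and $(\alpha,\beta)$ has color $i$}\}.
\]
Note that $r\ge t\ge2$. If $|J|=t$, then $H_J$ has at most $m_i-3(t-1)$ elements
in $V_i$ by (\ref{eq:meet}), and at most $t-1$ in $E$ by the choice of the
coloring. Thus $|H_J|\le r-2t+2$, and Lemma~\ref{lem:matroid} gives a matroid
$M_i$. The constraint for $J=\emptyset$ shows that its rank is at most $r$.

It remains to check (\ref{eq:isolate}). Let $I=A_{i,\alpha}+\alpha$, so that
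$|I|=r$, and let $1\le|J|<t$. If $\alpha\in J$, then $\alpha\notin H_J$, and
(\ref{eq:meet}) gives
\[
|I\cap H_J|\le m_i-3(|J|-1)\le r-|J|.
\]
If $\alpha\notin J$, then (\ref{eq:meet}) applied to $J+\alpha$ gives
\[
|I\cap H_J|\le1+m_i-3|J|\le r-|J|.
\]
Hence $M_i$ has rank $m_i+1$ and $A_{i,\alpha}+\alpha$ is a basis, for both $i$.
On the other hand, if $\beta\ne\alpha$, let $i$ be the color of $(\alpha,\beta)$.
Then $A_{i,\alpha}+\beta$ consists of $r$ elements of $H_\alpha$, and so it
violates (\ref{eq:indep}) for $J=\{\alpha\}$.

The pair has $n=2kq=96\ell z^3$ and $d=m_1+kq-m_2=24\ell$.
\end{proof}

\begin{theorem}\label{thm:main}
There are constants $c>0$ and $d_0$ with the following property. Whenever
$\min(d,n-d)\ge d_0$ and $K$ is a positive integer, there is an R-minor valuated
matroid $f$ of rank $d$ on $n$ elements, whose finite values are nonnegative
integers, such that every R-minor valuated matroid approximating $f$ within a
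factor $K$ has size at least $\binom nd^{c}$. In particular, $f$ itself has at
least this size.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pair} it is enough to find an isolating pair with parameters
$(n,d,N)$ for which
\begin{equation}\label{eq:goal}
\Phi(n,N)\ge\binom nd^{c}.
\end{equation}
Since we can interchange the matroids, we may assume that $x=n/d\ge2$. Apply
Lemma~\ref{lem:random} with
\[
\ell=\lfloor d/768\rfloor,\qquad z=\bigl\lfloor2(x/2)^{1/3}\bigr\rfloor,
\]
and call the resulting parameters $(n',d',N)$. We have $d'\le d$ and
\[
n'-d'\le96\ell z^3\le\frac d8\cdot4x=\frac n2\le n-d,
\]
so by adding loops we can reach the parameters $(n,d,N)$.

As $\lfloor y\rfloor\ge2y/3$ for $y\ge2$, we have
$z\ge\frac43(x/2)^{1/3}\ge x^{1/3}$. For large $d$ it follows that
$N\ge x^{d/2400}$. Also $n+1\le2dx\le x^{2+\log d}$. So if $d$ is large enough,
then for every $x\ge2$ both $n+1$ and $\log(N+1)$ are at most $N^{1/8}$, and
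\[
\Phi(n,N)\ge N^{3/4}-N^{1/8}\ge N^{1/2}\ge x^{d/4800}.
\]
Finally $\binom nd\le(ex)^d\le x^{3d}$, which proves (\ref{eq:goal}) with
$c=1/14400$.
\end{proof}

We have not tried to optimize $c$. Since each $X_\alpha$ has only one matching,
we could have given the values $f(X_\alpha)$ any real numbers at all. The
R-minor valuated matroids therefore include families with exponentially many
independent real parameters.

\subsection{Endowments can be exponential}

We now return to the bidder. A {\sl weighted rank function} is given by a
matroid and nonnegative weights on its elements, and assigns to each set $X$ the
largest weight of an independent subset of $X$. If $v_1$ and $v_2$ are valuations
on sets of goods $S_1$ and $S_2$, their {\sl merge} is the valuation on
$S_1\cup S_2$ given by
\[
v(X)=\max\{v_1(Y_1)+v_2(Y_2):Y_i\subseteq X\cap S_i,\ Y_1\cap Y_2=\emptyset\}.
\]
The {\sl endowment} of $v_1$ by $T\subseteq S_1$ is the valuation
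$v(X)=v_1(X\cup T)-v_1(T)$ on $S_1\setminus T$. A valuation is {\sl matroid
based} if some formula builds it from weighted rank functions by these two
operations \cite{OPL}. The number of goods {\sl endowed} by a formula is the sum
of $|T|$ over its endowment steps.

\begin{theorem}\label{thm:endow}
For all large $n$ there is a matroid based valuation on $n$ goods for which
every formula endows $2^{\Omega(n)}$ goods. It can be built from two weighted
rank functions by one merge and one endowment.
\end{theorem}

\begin{proof}
Take an isolating pair satisfying (\ref{eq:goal}) with $d=\lfloor n/2\rfloor$. Let
$\theta_\beta=2^\beta$ and $C=1+\sum_\beta\theta_\beta$. In $M_1$, give weight $C$
to each element of $V_1$ and weight $C+\theta_\beta$ to each $\beta\in E$. In
$M_2^*$, give every element weight $C$. Let $u$ be the merge of the two weighted
rank functions, and let $v$ be the endowment of $u$ by $E$.

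The ranks of $M_1$ and $M_2^*$ add up to $d+N=|X_\alpha\cup E|$. By the proof of
Lemma~\ref{lem:pair}, there is thus exactly one partition of $X_\alpha\cup E$ into
an independent set of $M_1$ and one of $M_2^*$, and it has weight
$C(d+N)+\theta_\alpha$. Disjoint independent sets that leave some good unused
have total weight less than $C(d+N)$. Hence
\begin{equation}\label{eq:shift}
v(X_\alpha)=\theta_\alpha+C(d+N)-u(E)\qquad\mbox{for all }\alpha\in E.
\end{equation}

We claim that any formula endowing $w$ goods defines a function of the form
$X\mapsto h(X\cup W)-\kappa$. Here $|W|=w$, $\kappa$ is a constant, and $h(Y)$ is
the largest weight of a matching, in some bipartite graph, whose left endpoints
lie in $Y$ and whose right endpoints are independent in some matroid. For a
weighted rank function, we join each good to its own copy. For an endowment, we
move $T$ into $W$ and change $\kappa$. For a merge, we rename the two sets $W$ so
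that they are disjoint from each other and from all other goods, and take the
union of the graphs and the direct sum of the matroids. The claim follows by
induction.

Apply the claim to an arbitrary formula for $v$. Join each left vertex by an edge
of weight~0 to a new right vertex of its own. Add the new vertices to the matroid
as coloops, and truncate it to rank $d+w$. Since an unmatched left vertex can now
use its new edge, we obtain a representation of the function
$X\mapsto h(X\cup W)$ on $d$-element sets. Adding the same number $\delta$ to the
weights of all edges incident to $V$ adds $d\delta$ to this function. By
(\ref{eq:shift}), we can choose $\delta$ so that its value at every $X_\alpha$
becomes $2^\alpha$. Lemma~\ref{lem:scales} now gives
$w\ge\Phi(n,N)=2^{\Omega(n)}$.
\end{proof}

\section{Representable matroids}\label{sect:linear}

Two matroids representable over the same field cannot form a large isolating
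pair, by a standard rank argument (compare \cite{Lovasz}). Let $x_{i,\beta}$ be
the vector representing $\beta$ in $M_i$, and let $h_{i,\alpha}$ be a nonzero
linear functional vanishing on $A_{i,\alpha}$. By (\ref{eq:isolate}), the
$N\times N$ matrix with entries
$h_{1,\alpha}(x_{1,\beta})\,h_{2,\alpha}(x_{2,\beta})$ is diagonal and
nonsingular. Its rank is at most $r_1r_2$, so $N\le r_1r_2=O(n^2)$.

This argument is not available when the fields have different characteristics.
We exploit that with the set systems of Frankl and Wilson \cite{FW}, taken in two
characteristics as in Alon's work on the Shannon capacity of a union \cite{Alon}.

\begin{theorem}\label{thm:explicit}
For all large $n$ there is an explicit R-minor valuated matroid on $n$ elements
that has size $n^{\Omega(\log n/\log\log n)}$, and has a representation in which
$M$ is the direct sum of a binary and a ternary matroid.
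\end{theorem}

\begin{proof}
Let $Q$ be the largest power of~3 with $Q^{6Q}\le n$, so that
$Q=\Theta(\log n/\log\log n)$. Let $P$ be the power of~2 with $Q/2<P<Q$. Identify
$E$ with the family of $(PQ-1)$-element subsets of $\{1,\ldots,Q^3\}$. Then
\begin{equation}\label{eq:Nbound}
N=\binom{Q^3}{PQ-1}\ge Q^{PQ-1}\ge Q^{Q^2/2-1}=n^{\Omega(\log n/\log\log n)}.
\end{equation}

Put $P_1=P$, $P_2=Q$, $F_1=\mathrm{GF}(2)$, and $F_2=\mathrm{GF}(3)$. Let
$r_i=\binom{Q^3}{P_i-1}$, and index the coordinates of $F_i^{r_i}$ by the
$(P_i-1)$-element subsets of $\{1,\ldots,Q^3\}$. For $\beta\in E$, let
$x_{i,\beta}$ have a~1 in the coordinates indexed by subsets of $\beta$ and a~0
elsewhere. In $F_i$ we have
\[
x_{i,\alpha}\cdot x_{i,\beta}=\binom{|\alpha\cap\beta|}{P_i-1}.
\]
By Lucas's theorem, this is nonzero exactly when
$|\alpha\cap\beta|\equiv-1\pmod{P_i}$. It is therefore nonzero for both $i$
exactly when $|\alpha\cap\beta|\equiv-1\pmod{PQ}$, which means that
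$\alpha=\beta$.

Let $V_i$ consist of the vectors of $F_i^{r_i}$ with one or two nonzero
coordinates. Let $M_i$ be the matroid of rank $r_i$ on $V_i\cup E$ in which these
vectors represent themselves and $x_{i,\beta}$ represents $\beta$. Every
hyperplane $h^\perp$ of $F_i^{r_i}$ has a basis in $V_i$: if $h_j\ne0$, take the
vectors $e_a-(h_a/h_j)e_j$ for $a\ne j$, where $e_a$ is the $a$th unit vector. Let
$A_{i,\alpha}$ be such a basis for $h=x_{i,\alpha}$. Then $A_{i,\alpha}+\beta$ is
a basis of $M_i$ if and only if $x_{i,\alpha}\cdot x_{i,\beta}\ne0$, so
(\ref{eq:isolate}) holds.

Since $|V_i|\le2r_i^2$ and $r_i\le Q^{3Q-3}$, we have
$|V_1|+|V_2|\le Q^{6Q}\le n$, and we add loops to make the total exactly $n$. Now
apply Lemma~\ref{lem:pair} with $K=1$. The matroid $M_1$ is binary, and $M_2^*$ is
ternary because $M_2$ is. By (\ref{eq:Nbound}), the resulting function has size at
least $\Phi(n,N)=n^{\Omega(\log n/\log\log n)}$.
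\end{proof}

Using this pair in the proof of Theorem~\ref{thm:endow} gives the same lower
bound on the endowment of a bidder with two divisions, one governed by a binary
matroid and the other by a ternary one.

\end{document}
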